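\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\HX}{H\!X}
\newcommand{\bE}{\mathbf E}
\newcommand{\bH}{\mathbf H}
\newcommand{\bF}{\mathbf F}
\newcommand{\bT}{\mathbf T}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator*{\colim}{colim}

\title{Clifford QCA and Coarse Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

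\begin{abstract}
We compute the group of Clifford quantum cellular automata (QCAs), modulo circuits and separated automorphisms, on every metric space of finite decomposition complexity, and in particular on every space of finite asymptotic dimension. The qudit dimensions are arbitrary and may vary from site to site. The answer is a direct sum of ordinary coarse homology groups in degrees at least three, with coefficients in Witt groups of finite fields. It follows from a description of the classification group, valid on every metric space, as a quotient of a quadratic $L$-group. This description extends a theorem of Yang, corrects it for even qudit dimensions, and reduces any finite set of dimensions to primes. We then show that the homological classification does not extend to all metric spaces. For each odd prime $p$, an idempotent of bounded range on Hamming graphs over $\FF_p$ yields a Clifford QCA that no homology class accounts for.
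\end{abstract}

\section{Introduction}

A quantum cellular automaton (QCA) is an automorphism of the observables of a lattice system that spreads each operator by a bounded distance. On Euclidean lattices of dimension one or two, circuits and shifts account for all of them~\cite{GNVW,FH}. New examples begin in dimension three~\cite{HFH}. A QCA is \emph{Clifford} if it maps Pauli operators to Pauli operators. Such QCAs are described by linear algebra over finite rings, so one may hope to classify them on any space and for any qudits.

Haah classified translation-invariant Clifford QCAs on $\ZZ^m$ for qudits of prime dimension~\cite{Haah}. Yang~\cite{Yang} dropped translation invariance and expressed the classification group $K(\Lambda,\ZZ_d)$ of a metric space $\Lambda$ as a symmetric $L$-group of a Pedersen--Weibel category. He treated Euclidean spaces, and identified the group with a generalized homology group for products of an open cone with $\RR^m$, assuming $m\ge4$ when $d$ is even. He left $K(\RR^3,\ZZ_{2^k})$ uncomputed and proposed mixed qudit dimensions as a further problem. Since then, explicit representatives have been constructed~\cite{Sun}, general QCAs have been organized into a spectrum and a coarse homology theory~\cite{JY,Ludewig}, and some Clifford QCAs on $\ZZ^3$ have been proved nontrivial against arbitrary circuits~\cite{Yang3D}. These works do not compute the Clifford classification on further spaces.

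We allow any nonempty set $S$ of qudit dimensions. We write $K(\Lambda,S)$ for the classification group, so that $K(\Lambda,\ZZ_d)=K(\Lambda,\{d\})$. Let $\bar S$ be the set of prime powers that occur in the prime factorization of some $d\in S$. Let $\CA_{\bar S}$ be the category of finite direct sums of the groups $\ZZ_d$, $d\in\bar S$.

\begin{mainthm}\label{A}
For every metric space $\Lambda$ and every $S$ there is a natural isomorphism
\[
K(\Lambda,S)\cong L_3(\CC_\Lambda(\CA_{\bar S}))/N(\Lambda).
\]
Here $L_3$ is the quadratic $L$-group, and $N(\Lambda)$ is generated by the classes pushed forward from spaces of asymptotic dimension at most one. If $\bar S$ is finite, there is a natural isomorphism
\[
K(\Lambda,S)\cong\bigoplus_{p^k\in\bar S}K(\Lambda,\ZZ_p).
\]
\end{mainthm}

For a single odd dimension, the first isomorphism is the theorem of~\cite{Yang}. For even dimensions that theorem needs a correction (Remark~\ref{rmk:even}).

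To state the computation, put $C_m(S)=\bigoplus_{p^k\in\bar S}c_m(p)$, where
\[
c_m(p)=\begin{cases}
W(\FF_p)& p\text{ odd and } m=3,7,11,\dots,\\
\ZZ_2& p=2\text{ and } m=3,5,7,\dots,\\
0&\text{otherwise.}
\end{cases}
\]
The Witt group $W(\FF_p)$ is $\ZZ_2\oplus\ZZ_2$ for $p\equiv1$ and $\ZZ_4$ for $p\equiv3\pmod 4$.

\begin{mainthm}\label{B}
If $\Lambda$ has finite decomposition complexity, then for every $S$ there is an isomorphism, natural in $\Lambda$,
\[
K(\Lambda,S)\cong\bigoplus_{m\ge3}\HX_m(\Lambda;C_m(S)),
\]
where $\HX$ is ordinary coarse homology.
\end{mainthm}

The hypothesis holds for all spaces of finite asymptotic dimension and all countable linear groups~\cite{GTY,GTY2}. Bounded geometry is not assumed. One would like to remove the hypothesis altogether, but this is impossible.

\begin{mainthm}\label{C}
\begin{enumerate}
\item[(a)] For no $S$ is there an isomorphism as in Theorem~\ref{B} that is natural on all proper metric spaces.
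\item[(b)] Let $d$ have an odd prime factor. There is a coarse map $\pi:\tilde\Lambda\to\Lambda$ of proper metric spaces that is surjective on $\HX_m(-;A)$ for every $m$ and every $2$-primary torsion group $A$, but is not surjective on $K(-,\ZZ_d)$.
\end{enumerate}
\end{mainthm}

Part (a) only reflects the difference between a sum and a product over $m$. Part (b) survives replacing the sum by a product, or changing the $2$-primary coefficients. Our examples do not have bounded geometry, and that case remains open.

Several ideas are borrowed. The passage from QCAs to formations comes from~\cite{Haah,Yang}. The assembly theorem behind Theorem~\ref{B} belongs to the line of work~\cite{Bartels,GTY,RTY,BEKW,BE}, and we claim no novelty for its proof. Comparing an index with that of a lift to a covering is familiar from the coarse Baum--Connes conjecture~\cite{HLS,WY}. The idempotent in Theorem~\ref{C} uses the low degree of counting modulo $p$ in characteristic $p$, as in circuit complexity~\cite{Smolensky}.

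Section~2 fixes the geometric setting. Section~3 defines Clifford QCAs and collects those that are trivial. Section~4 contains the $L$-theory we need. Section~5 proves the three theorems, and Section~6 discusses what is left open. Appendix~A proves the assembly theorem.

\section{The Pedersen--Weibel Category and Coarse Homology}

\subsection{Preliminaries}

\begin{defn}
A \emph{lattice} is a countable set $X$ with a metric $\rho$, taking values in $[0,\infty]$, whose balls of finite radius are finite. A \emph{map of lattices} is a finite-to-one map $f$ such that for every finite $r$ there is a finite $r'$ with $\rho(fx,fy)\le r'$ whenever $\rho(x,y)\le r$.
\end{defn}

We write $U^s$ for the closed $s$-neighborhood of $U\subset X$. The \emph{$r$-graph} of $X$ joins points at distance at most $r$, and $X_{\langle r\rangle}$ denotes $X$ with the path metric of this graph. A lattice is \emph{discrete} if distinct points are infinitely far apart. We write $X^\delta$ for the set $X$ made discrete.

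A subset of a metric space $\Lambda$ that meets each bounded set in a finite set is a lattice. Every group that we attach to $\Lambda$ is the direct limit of the groups attached to these subsets. It therefore suffices to prove Theorems~\ref{A} and~\ref{B} for lattices, naturally in maps of lattices.

\begin{defn}[Pedersen--Weibel~\cite{PW}]
Let $S$ be a set of integers $\ge2$. Let $\CA_S$ be the category of groups isomorphic to finite direct sums of the $\ZZ_d$, $d\in S$, with involution $G^*=\Hom(G,\mathbb Q/\ZZ)$. An object of $\CC_X=\CC_X(\CA_S)$ is a graded group $M=\bigoplus_{x\in X}M(x)$ with $M(x)\in\CA_S$. A morphism is a homomorphism of finite \emph{range} $r$, meaning that its entries $M(x)\to M'(y)$ vanish for $\rho(x,y)>r$. The involution is $M^*=\bigoplus_xM(x)^*$.
\end{defn}

Morphisms of range zero are called \emph{on-site}. We put $M_T=\bigoplus_{x\in T}M(x)$ for $T\subset X$. A map of lattices acts on objects by regrading.

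\subsection{Coarse homology and dimension}

Let $R_r(X)_m$ be the set of $(m+1)$-tuples of points of diameter at most $r$. These sets form a simplicial set $R_r(X)$ with finite-to-one structure maps. The \emph{coarse homology} of $X$ is
\[
\HX_m(X;A)=\varinjlim_r H_m\Big(\textstyle\prod_{R_r(X)_\bullet}A\Big).
\]

A union is \emph{$k$-disjoint} if its pieces are more than $k$ apart. A space has \emph{asymptotic dimension} at most $n$ if, for every $k$, it is covered by $n+1$ sets, each a $k$-disjoint union of uniformly bounded pieces. Then $\HX_m=0$ for $m>n$, because each $R_r(X)$ maps to a larger one, up to homotopy, through an $n$-dimensional nerve; see~\cite{Roe}.

A family of metric spaces \emph{decomposes over} a class $\mathfrak D$ of families if for every $k$ there is $\mathcal Y\in\mathfrak D$ with the following property: each member of the family is a union $U\cup V$, where $U$ and $V$ are $k$-disjoint unions of members of $\mathcal Y$. The families of \emph{finite decomposition complexity} (FDC) form the smallest class that contains the uniformly bounded families and every family decomposing over it~\cite{GTY}. A lattice has FDC if the family of its components, the classes of points at finite distance, does. FDC passes to subspaces.

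\begin{lem}\label{lem:boundary}
Suppose $a:X\to A$ has sum zero on every finite component of the $r$-graph. Then $a$ is the boundary of a $1$-chain on the $r$-graph.
\end{lem}
\begin{proof}
On a finite component, use a spanning tree. Removing a finite set from an infinite component leaves only finitely many vertices in finite pieces. We can therefore choose a ray from each vertex $x$ so that every edge lies on finitely many rays. Transport $a(x)$ along its ray.
\end{proof}

\begin{constr}\label{stretch}
Let $\Gamma$ be a locally finite directed graph on $X$, with loops and multiple edges allowed, whose edges have bounded $\rho$-length. Enumerate the edges and insert $n$ new vertices into the $n$th. Let $Y(\Gamma)$ be the resulting lattice, with the path metric. Sending each new vertex to the start of its edge defines a map of lattices $Y(\Gamma)\to X$.

The lattice $Y(\Gamma)$ has asymptotic dimension at most one. Indeed, at a given scale only finitely many edges are short. The old vertices and the short edges form uniformly bounded clusters that are far apart. Enlarge the clusters, and cut the rest of each long edge into segments of alternating colors.
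\end{constr}

\section{Clifford QCAs}

A \emph{symplectic object} is an object $P\in\CC_X$ with a nondegenerate alternating pairing on each $P(x)$. We write $\omega:P\to P^*$ for their orthogonal sum. The basic example is $H(L)=L\oplus L^*$, the Pauli group modulo phases of qudits labeled by $L$. A \emph{symplectic isomorphism} is an isomorphism in $\CC_X$ preserving $\omega$. Its inverse has the same range. For an isomorphism $f:L\to L'$ and a morphism $C=C^*:L^*\to L$, put
\[
h(f)=\begin{pmatrix}f&0\\0&(f^*)^{-1}\end{pmatrix},\qquad u(C)=\begin{pmatrix}1&C\\0&1\end{pmatrix}.
\]
We call an isomorphism \emph{block diagonal} if it is so for a partition of $X$ into uniformly bounded sets. The following definition is that of~\cite{Yang} when $S=\{d\}$.

\begin{defn}
A \emph{Clifford QCA} is a symplectic automorphism $\alpha$ of some $H(L)$. It is \emph{separated} if $\alpha=h(f)$, and a \emph{circuit} if it is a finite product of block diagonal Clifford QCAs. The abelian group $K(X,S)$ is generated by classes $[\alpha]$, subject to
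\[
[\beta\alpha]=[\alpha]+[\beta],\qquad[\alpha\oplus\beta]=[\alpha]+[\beta],
\]
and $[\alpha]=0$ when $\alpha$ is separated or a circuit.
\end{defn}

For any symplectic isomorphism $w:H(L)\to H(L')$ we have
\begin{equation}\label{eq:conj}
[w\alpha w^{-1}]=[\alpha],
\end{equation}
since $\left(\begin{smallmatrix}0&w^{-1}\\w&0\end{smallmatrix}\right)$ conjugates $\alpha\oplus1$ to $1\oplus w\alpha w^{-1}$.

Every $L\in\CC_X(\CA_{\bar S})$ has a complement $L'$ with $L\oplus L'\in\CC_X(\CA_S)$. By~\eqref{eq:conj}, the class $[\alpha\oplus1_{H(L')}]$ does not depend on $L'$. It defines an inverse to $K(X,S)\to K(X,\bar S)$. \emph{From now on we assume that $S=\bar S$.} Then $\CA_S$ is closed under direct summands. A nondegenerate alternating pairing on a finite abelian group is hyperbolic, so every symplectic object is on-site isomorphic to some $H(L)$. Thus $[\alpha]$ is defined for an automorphism of any symplectic object.

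\begin{defn}
A symplectic isomorphism $s:P\to P'$ is a \emph{move} if there are orthogonal decompositions
\[
P(x)=\bigoplus_yB_{xy},\qquad P'(y)=\bigoplus_xB'_{xy}
\]
with $s(B_{xy})=B'_{xy}$. A finite composite of moves is \emph{standard}. A finite composite of moves and maps $h(f)$ is \emph{simple}.
\end{defn}

On-site symplectic isomorphisms are moves. Standard isomorphisms are closed under inverses, direct sums and push-forward.

\begin{lem}\label{lem:standard}
\begin{enumerate}
\item[(a)] Block diagonal symplectic isomorphisms are standard.
\item[(b)] For each isomorphism $f$ there is $E$ such that $h(f)\oplus h(f^{-1})\oplus1_{H(E)}$ is standard.
\item[(c)] If $X$ has asymptotic dimension at most one, every symplectic automorphism is standard.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Gather each block at one of its points, apply an on-site map, and spread the block out again.

(b) Up to an on-site map, $f\oplus f^{-1}$ is
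\[
\begin{pmatrix}0&-f^{-1}\\f&0\end{pmatrix}=e_{21}(f)\,e_{12}(-f^{-1})\,e_{21}(f),
\]
a product of elementary matrices. So consider $e_{12}(c)$ for $c:M_2\to M_1$ of range $r$. Let $E(x)$ consist of one copy of $M_2(x)$ for each $y$ with $\rho(x,y)\le r$. Then $c=c_1\tau c_2$, where $c_2:M_2\to E$ is the diagonal, $\tau:E\to E'$ relocates the $y$th copy to $y$, and $c_1:E'\to M_1$ is on-site. On $M_1\oplus M_2\oplus E$ we have $e_{12}(c)=[e_{13}(c_1\tau),e_{32}(c_2)]$. The second matrix is on-site, and the first is an on-site matrix conjugated by $1\oplus1\oplus\tau$. Since $h(\tau)$ is a move, the claim follows.

(c) Let $\alpha:P\to P$ have range $r$. Partition $X=U\sqcup V$, where $U=\bigsqcup U_i$ and $V=\bigsqcup V_j$ are $6r$-disjoint unions of uniformly bounded sets. Let $e$ be the projection onto $P_U$, and put $e'=\alpha e\alpha^{-1}$. The difference $e'-e=(\alpha e-e\alpha)\alpha^{-1}$ has range $2r$, and has nonzero entries only between points of the sets $W_{ij}=U_i^{2r}\cap V_j^{2r}$. These sets are more than $2r$ apart. So $e'$ preserves each $P_{W_{ij}}$ and equals $e$ elsewhere.

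The image and kernel of $e'$ are orthogonal. Hence there is a standard $s:P\to Q$ that gathers each $P_{W_{ij}}$, sends its part in the image of $e'$ to a point of $U_i$, and sends its part in the kernel to a point of $V_j$. Then $s\alpha$ maps $P_{U_i}$ into $Q_{U_i}$ and $P_{V_j}$ into $Q_{V_j}$. It is standard by (a).
\end{proof}

\begin{lem}\label{lem:simple}
\begin{enumerate}
\item[(a)] A simple automorphism has class zero in $K(X,S)$.
\item[(b)] If a symplectic isomorphism $\gamma:H(L)\to H(L')$ maps $L$ onto $L'$, then $\gamma\oplus1_{H(E)}$ is simple for some $E$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Identifying each $B_{xy}$ with a hyperbolic group writes a move as some $h(\tau)$ composed with on-site maps. An on-site isomorphism $H(L)\to H(L')$ forces $L(x)\cong L'(x)$, so it is an on-site automorphism composed with some $h(f)$. A simple automorphism is therefore an alternating composite of maps $h(f_i)$ and on-site automorphisms $g_i$. It equals one separated automorphism times a product of conjugates of the $g_i$. Apply~\eqref{eq:conj}.

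(b) We have $\gamma=h(f)u(C)$. After ordering the sites, write $C=C_0+c+c^*$ with $C_0$ on-site. Take $E=L^*$, and put
\[
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}:(L\oplus E)^*\to L\oplus E,\qquad
e=\begin{pmatrix}1&c\\0&1\end{pmatrix}:L\oplus E\to L\oplus E.
\]
Then $e\sigma e^*-\sigma=(c+c^*)\oplus0$, so
\[
u(C)\oplus1=u(C_0\oplus0)\,h(e)\,u(\sigma)\,h(e)^{-1}\,u(-\sigma).\qedhere
\]
\end{proof}

Together, the two lemmas show that $K(-,S)$ is functorial for maps of lattices, and that it vanishes in asymptotic dimension at most one.

\section{Additive L-theory}

\subsection{Quadratic L-theory}

We follow~\cite{RanAdd}. An \emph{$\varepsilon$-quadratic form} in an additive category with involution $\CC$ is a morphism $\psi:M\to M^*$, taken modulo morphisms $\chi-\varepsilon\chi^*$, such that $\psi+\varepsilon\psi^*$ is invertible. An \emph{isometry} is an isomorphism of quadratic forms. The hyperbolic form on $H(L)$ is $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. The inclusion of a Lagrangian $F$ in $M$ extends to an isometry $H(F)\to M$. In particular, $(M,\psi)\oplus(M,-\psi)$ is hyperbolic, with the diagonal as a Lagrangian.

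The groups $L_0(\CC)$ and $L_2(\CC)$ are the Witt groups of forms for $\varepsilon=1$ and $\varepsilon=-1$. A form has class zero exactly when it is stably hyperbolic. The groups $L_1(\CC)$ and $L_3(\CC)$ are generated by isomorphism classes of \emph{formations} $(M;F,G)$, that is, forms with two Lagrangians, for $\varepsilon=1$ and $\varepsilon=-1$. The relations are additivity under direct sums and
\[
(M;F,G)+(M;G,G')=(M;F,G'),\qquad(H(E);E,E^*)=0.
\]
Indices are read modulo four.

For an isometry $\gamma:H(L)\to H(L')$ of $(-1)$-quadratic forms, put
\[
\lambda(\gamma)=(H(L');L',\gamma L)\in L_3(\CC).
\]
The relations show that $\lambda$ is additive under composition and direct sums. They also show that, for a self-isometry $g$ of $M$, the class $(M;F,gF)$ does not depend on the Lagrangian $F$.

The next lemma is due to Wall in the case of rings~\cite{Wall}.

\begin{lem}\label{lem:nil}
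If $\mathfrak r$ is a nilpotent ideal of $\CC$ preserved by the involution, then $L_n(\CC)\to L_n(\CC/\mathfrak r)$ is an isomorphism.
\end{lem}
\begin{proof}
We may assume $\mathfrak r^2=0$. A morphism is invertible if its reduction is, so forms lift. Isometries lift too. If $a^*\psi'a=\psi+\eta$ with $\eta\in\mathfrak r$, then $a(1-(\psi+\varepsilon\psi^*)^{-1}\eta)$ is an isometry with the same reduction as $a$. Applying this to $H(F)\to M$ shows that Lagrangians lift. Two Lagrangians with the same reduction have a common Lagrangian complement, so their formation has class zero. Hence lifting forms and formations gives a well-defined inverse.
\end{proof}

\begin{cor}\label{cor:primes}
For finite $S$ there is an isomorphism, natural in $X$,
\[
L_n(\CC_X(\CA_S))\cong\bigoplus_{p^k\in S}L_n(\CC_X(\CA_{\{p\}})).
\]
For every $S$ we have $L_n(\CA_S)\cong\bigoplus_{p^k\in S}L_n(\FF_p)$.
\end{cor}
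\begin{proof}
For finite $S$, the category $\CA_S$ is equivalent to that of finitely generated projective modules over the finite ring $\operatorname{End}(\bigoplus_{d\in S}\ZZ_d)$. Its radical is nilpotent. The quotient by the radical is $\prod_{p^k\in S}\CA_{\{p\}}$, with the usual involution. Apply Lemma~\ref{lem:nil} to the ideal of $\CC_X$ consisting of morphisms with all entries in the radical. For the last statement, take $X$ to be a point and pass to the limit over finite subsets of $S$.
\end{proof}

The groups $L_0,\dots,L_3$ of $\FF_p$ are $W(\FF_p),0,0,0$ for odd $p$, and $\ZZ_2,0,\ZZ_2,0$ for $p=2$~\cite{Wall}. Hence $L_{3-m}(\CA_S)=C_m(S)$ for $m\ge0$, except possibly at $m=1$.

\subsection{Assembly}

\begin{thm}\label{thm:assembly}
For lattices $X$ with FDC there is an isomorphism, natural in $X$,
\[
L_n(\CC_X(\CA_S))\cong\bigoplus_{m\ge0}\HX_m(X;L_{n-m}(\CA_S)).
\]
\end{thm}
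\begin{proof}
See Appendix~A.
\end{proof}

\section{Classification of Clifford QCAs}

\subsection{Clifford QCA as quadratic formation}

Let $N(X)\subset L_3(\CC_X)$ be generated by the images of $L_3(\CC_Y)$ under all maps $Y\to X$, where $Y$ is a lattice of asymptotic dimension at most one.

A \emph{refinement} of a symplectic object $P$ is a $(-1)$-quadratic form $\psi$ with $\psi-\psi^*=\omega$. We call $(P,\psi)$ a \emph{local form}. The part of $\psi$ between different sites is symmetric. It therefore equals $\chi+\chi^*$, with $\chi$ its upper triangular part, and can be dropped. So every refinement is on-site. For the same reason it splits along any orthogonal decomposition of $P(x)$.

A symplectic isomorphism $\alpha:P\to P'$ carries $\psi$ to a refinement $\alpha_*\psi$ of $P'$. For even qudit dimensions, a Clifford QCA need not preserve the hyperbolic refinement. We will restore the refinement by standard isomorphisms.

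Call a local form \emph{split} if it is the image of a hyperbolic form under a standard isometry, that is, an isometry whose underlying symplectic map is standard.

\begin{lem}\label{lem:transport}
\begin{enumerate}
\item[(a)] If $F\oplus F^*\cong G\oplus G^*$ in $\CC_X$, then $F\oplus E\cong G\oplus E$ for some $E$.
\item[(b)] If a local form $P$ is isometric to a hyperbolic form, then $P\oplus H(E)$ is split for some $E$.
\end{enumerate}
\end{lem}
\begin{proof}
In each case let $r$ bound the ranges of the given isomorphism and its inverse. The isomorphism restricts to each component of the $r$-graph.

(a) The group $K_0(\CA_S)$ is free on $S$, and $*$ acts trivially on it. Hence the function $x\mapsto[F(x)]-[G(x)]$ has sum zero on every finite component. By Lemma~\ref{lem:boundary} it is a boundary. Represent the bounding chain by objects of $\CA_S$ on directed edges. Place these objects at one end of their edges to get $E$, and at the other end to get $E'$. Then $E\cong E'$, and with the appropriate choice of ends, $F(x)\oplus E(x)\cong G(x)\oplus E'(x)$ for every $x$.

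(b) The Witt classes $a(x)\in L_2(\CA_S)$ of the forms $P(x)$ have sum zero on every finite component. Choose a $1$-chain $b$ on the $r$-graph with $a+\partial b=0$. For each edge $x\to y$, represent its coefficient by a form $B$, add the hyperbolic form $B\oplus-B$ at $x$, and move $B$ to $y$. Now every site has Witt class zero. It becomes hyperbolic after a further hyperbolic form is added.
\end{proof}

\begin{lem}\label{lem:N}
If $s:H(L)\to H(L')$ is a standard isometry, then $\lambda(s)\in N(X)$.
\end{lem}
\begin{proof}
Write $s=s_k\cdots s_1$ with moves $s_i:P_{i-1}\to P_i$, and give each $P_i$ the transported refinement. Let $\Gamma$ have one edge $x\to y$ for each nonzero summand $B=B_{xy}$ of each move. Let $f:Y\to X$ be the map of Construction~\ref{stretch}. At every new vertex on the edge of $B$, place the form $B\oplus-B$. These forms make up a hyperbolic form $Q$ on $Y$.

Let $\tilde s_i:P_{i-1}\oplus Q\to P_i\oplus Q$ be the isometry on $Y$ that shifts each summand $B$ of $s_i$, and its copies, one step along its edge. The last copy is sent into $P_i$ by $s_i$. Then
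\[
f_*\tilde s_i=(s_i\oplus1)g_i,
\]
where $g_i$ is an on-site self-isometry of $M_i=P_{i-1}\oplus f_*Q$, which cyclically permutes the copies. Therefore
\[
f_*\lambda(\tilde s_k\cdots\tilde s_1)=\lambda(s)+\sum_i(M_i;F_i,g_iF_i)
\]
for suitable Lagrangians $F_i$. The left side lies in $N(X)$.

The $i$th term of the sum is unchanged when $(M_i,g_i)$ is replaced by $(M_i\oplus-M_i,\,g_i\oplus1)$. We may then take the diagonal as the Lagrangian. The resulting formation is on-site, so it is pushed forward from $X^\delta$ and lies in $N(X)$.
\end{proof}

\begin{lem}\label{lem:Phi}
There is a function $\Phi$ from symplectic isomorphisms to $L_3(\CC_X)/N(X)$ with the following properties. It is additive under composition and direct sums, it vanishes on simple isomorphisms, and it agrees with $\lambda$ on isometries of hyperbolic forms.
\end{lem}
\begin{proof}
Let $\alpha:P\to P'$ be symplectic, and choose a refinement $\psi$ of $P$. Choose a local form $Q$ such that $(P,\psi)\oplus Q$ and $(P',\alpha_*\psi)\oplus Q$ are both split. By Lemma~\ref{lem:transport}(b), we can take $Q=(P,-\psi)\oplus H(E)$. Choose standard isometries $s:H(L)\to P\oplus Q$ and $t:P'\oplus Q\to H(L')$, and put
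\[
\Phi(\alpha,\psi)=\lambda\big(t(\alpha\oplus1)s\big)\bmod N(X).
\]

By Lemma~\ref{lem:N}, this does not depend on $s$ and $t$. It is unchanged when a split form is added to $Q$. For two choices $Q_1,Q_2$, the forms $Q_1\oplus(P\oplus Q_2)$ and $Q_2\oplus(P\oplus Q_1)$ are on-site isometric, so it does not depend on $Q$ either. Using one $Q$ for three forms at once, we obtain
\[
\Phi(\beta\alpha,\psi)=\Phi(\beta,\alpha_*\psi)+\Phi(\alpha,\psi).
\]
Clearly $\Phi$ is additive under direct sums. By Lemma~\ref{lem:N}, it vanishes for standard $\alpha$ and every $\psi$.

Next let $\psi$ be arbitrary and let $\psi_0$ be the hyperbolic refinement. Lemma~\ref{lem:standard}(b) gives
\[
\Phi(h(f),\psi)=-\Phi(h(f^{-1}),\psi_0)=-\lambda(h(f^{-1}))=0.
\]
So $\Phi$ vanishes on simple isomorphisms, for every refinement.

Finally, let $\bar P$ be $P$ with the pairing $-\omega$, and let $\bar\alpha$ be $\alpha$ regarded as a map $\bar P\to\bar P'$. The map $\alpha\oplus\bar\alpha$ carries the diagonal onto the diagonal. There is an on-site symplectic isomorphism $P\oplus\bar P\cong H(P)$ taking the diagonal to $P$, and likewise for $P'$. By Lemma~\ref{lem:simple}(b), a stabilization of $\alpha\oplus\bar\alpha$ is simple. Thus
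\[
\Phi(\alpha,\psi)+\Phi(\bar\alpha,\psi')=0
\]
for all $\psi$ and $\psi'$. Hence $\Phi(\alpha,\psi)$ does not depend on $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Circuits and separated QCAs are simple, so $\Phi$ defines a homomorphism $K(X,S)\to L_3(\CC_X)/N(X)$. We construct its inverse.

Given a formation $(M;F,G)$, extend the two inclusions to isometries $a:H(F)\to M$ and $b:H(G)\to M$. Lemma~\ref{lem:transport}(a) provides an isomorphism $f:F\oplus E\to G\oplus E$. Put
\[
\Psi(M;F,G)=\big[(a^{-1}b\oplus1)\,h(f)\big]\in K(X,S).
\]
Changing $a$ or $b$ changes it by a map $u(C)$, which has class zero by Lemma~\ref{lem:simple}. Changing $f$ contributes a separated QCA, and enlarging $E$ adds an identity. So $\Psi$ is well defined on isomorphism classes, by~\eqref{eq:conj}.

The map $\Psi$ is additive under direct sums. For $(H(E);E,E^*)$ all choices can be made on-site, so $\Psi$ vanishes on it. For a third Lagrangian $G'$ with choices $b'$ and $f'$, we have, suppressing a common stabilization,
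\[
a^{-1}b'h(f'f)=\big(a^{-1}b\,h(f)\big)\cdot h(f)^{-1}\big(b^{-1}b'h(f')\big)h(f).
\]
This gives the remaining relation. So $\Psi$ is a homomorphism on $L_3(\CC_X)$. It is natural in $X$, and $K(Y,S)=0$ in asymptotic dimension at most one. Hence $\Psi$ kills $N(X)$.

The automorphism defining $\Psi(M;F,G)$ is an isometry, and $\lambda$ sends it to $(M;F,G)$. Thus $\Phi\Psi=1$. For a QCA $\alpha$ we have, again suppressing stabilizations,
\[
\Psi\Phi[\alpha]=[t\,\alpha\,s\,h(f)]=[t\alpha t^{-1}]+[t\,s\,h(f)]=[\alpha],
\]
because $t\,s\,h(f)$ is simple. This proves the first isomorphism.

The isomorphism of Corollary~\ref{cor:primes} is natural in $X$, so it respects the subgroups $N$. This proves the second.
\end{proof}

\subsection{Main Result}

\begin{proof}[Proof of Theorem~\ref{B}]
By Theorem~\ref{thm:assembly} and the vanishing of the odd $L$-groups of $\CA_S$,
\[
L_3(\CC_X)\cong\HX_1(X;L_2(\CA_S))\oplus\bigoplus_{m\ge3}\HX_m(X;C_m(S)),
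\]
naturally for lattices with FDC. We claim that $N(X)$ is the first summand.

A lattice $Y$ of asymptotic dimension at most one has FDC and has no coarse homology above degree one. So $N(X)$ lies in the first summand. Conversely, let $z$ be a coarse $1$-cycle, and let $\Gamma$ be the graph of edges in its support. Subdividing $z$ gives a cycle on $Y(\Gamma)$. Its image in $X$ differs from $z$ by a chain of degenerate edges, which is a boundary. So the first summand lies in $N(X)$. Now apply Theorem~\ref{A}.
\end{proof}

\begin{cor}
For every $S$ the following hold.
\begin{enumerate}
\item[(a)] $K(\Lambda,S)=0$ if $\Lambda$ has asymptotic dimension at most two.
\item[(b)] Let $\Lambda$ be a complete, uniformly contractible Riemannian $n$-manifold with bounded geometry and FDC, such as $\RR^n$ or hyperbolic $n$-space. Then $K(\Lambda,S)\cong C_n(S)$. In particular, $K(\RR^3,\ZZ_{2^k})\cong\ZZ_2$ for every $k\ge1$.
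\item[(c)] For the open cone on a nonempty subcomplex $Z$ of a sphere, and every $m\ge0$,
\[
K(O(Z)\times\RR^m,S)\cong\bigoplus_{j\ge3}\tilde H_{j-m-1}(Z;C_j(S)).
\]
\end{enumerate}
\end{cor}
\begin{proof}
In (a), coarse homology vanishes above degree two. In (b) and (c), it agrees with locally finite homology~\cite{HR}. The space in (c) lies in a Euclidean space, so it has FDC.
\end{proof}

\begin{rmk}\label{rmk:even}
If all dimensions are odd, then $L_2(\CA_S)=0$, and Theorem~\ref{thm:assembly} applied to each $Y$ gives $N(X)=0$. Quadratic and symmetric forms then coincide. So Theorem~\ref{A} recovers the isomorphism $K(\Lambda,\ZZ_d)\cong L^1(\CC_\Lambda,-1)$ of~\cite{Yang}.

That isomorphism is also stated there for even $d$. Its proof uses that a symmetric form with a Lagrangian is hyperbolic, which fails for the dot product on $\FF_2^2$. The answer is affected. For qubits on $\RR^3$, the formula of~\cite{Yang} gives $L^{-2}(\FF_2,-1)$. In Ranicki's indexing~\cite[\S6]{RanATS} this is the Witt group of alternating forms over $\FF_2$, which is zero. The correct group is $\ZZ_2$, as in the translation-invariant case~\cite{Haah}.
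\end{rmk}

\subsection{QCAs beyond homology}

\begin{proof}[Proof of Theorem~\ref{C}(a)]
Put $m_n=4n+3$, and choose a nontrivial Clifford QCA $\beta_n$ on $\ZZ^{m_n}$. Rescale this lattice inside $\RR^{m_n}$ so that $\beta_n$ has range at most one. Let $\Lambda$ be the disjoint union of the rescaled lattices, where points $x,y$ in pieces $n\ne n'$ have distance $|x|+|y|+n+n'$. Then $\beta=\bigoplus\beta_n$ is a Clifford QCA on $\Lambda$.

Define $f_n:\Lambda\to\RR^{m_n}$ to be the inclusion on piece $n$, and $y\mapsto(|y|+n',0,\dots,0)$ on piece $n'\ne n$. This is a coarse map. Since $K$ vanishes on a ray, $f_{n*}[\beta]=[\beta_n]\neq0$ for all $n$. But any element of $\bigoplus_m\HX_m(\Lambda;C_m(S))$ involves finitely many degrees, so $f_{n*}$ kills it for large $n$.
\end{proof}

We turn to part (b). Fix an odd prime $p$. By Dirichlet's theorem there is a prime $q\equiv1\pmod4$ that is a nonsquare modulo $p$. Below, $n$ ranges over the powers of two.

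Give $\tilde X_n=\ZZ_q^n$ the Hamming metric. The subgroup $G\cong\ZZ_q$ of constant vectors acts by translation, and each nontrivial element moves every point by $n$. Give $X_n=\tilde X_n/G$ the quotient metric.

Let $f_i\in\FF_p[\tilde X_n]$ be one minus the average of the translations in the $i$th coordinate. Acting by convolution, the $f_i$ are commuting symmetric idempotents of range one. Their sum $D$ satisfies $D^p=D$, because the characteristic is $p$. Therefore
\[
\tilde e_n=1-D^{p-1}
\]
is a symmetric idempotent of range at most $p-1$, \emph{independently of $n$}. Let $e_n$ be its image in $\FF_p[X_n]$. The dot product restricts to nondegenerate symmetric forms on
\[
\tilde V_n=\tilde e_n\FF_p[\tilde X_n]\qquad\text{and}\qquad V_n=e_n\FF_p[X_n].
\]

\begin{lem}\label{lem:hamming}
The classes of $\tilde V_n$ and $V_n$ in $W(\FF_p)$ are different.
\end{lem}
\begin{proof}
Over $\bar\FF_p$, the characters of $\tilde X_n$ are indexed by $x\in\ZZ_q^n$. The operator $D$ acts on the character $x$ by the Hamming weight $|x|$. So $\tilde e_n$ retains exactly the characters with $p$ dividing $|x|$. The group $G$ acts through the character indexed by $\sum x_i$.

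Let $\nu_j$ be the number of retained $x$ with $\sum x_i=j$. Scaling $x$ shows that $\nu_1=\dots=\nu_{q-1}$. With $\zeta=e^{2\pi i/q}$,
\[
\nu_0-\nu_1=\sum_{x:\ p\,\mid\,|x|}\zeta^{\sum x_i}=\sum_{p\,\mid\,w}(-1)^w\binom nw.
\]
Since $n$ is a power of two, $\binom nw$ is odd only for $w=0$ and $w=n$. Also $p$ does not divide $n$. Hence $\nu_0+\nu_1$ is odd.

Decompose $\tilde V_n=\tilde V_n^G\oplus V'$ orthogonally. Pulling back functions identifies $V_n$ with $\tilde V_n^G$ and multiplies the form by $q$. So $\tilde V_n^G$ has dimension $\nu_0$ and determinant $q^{\nu_0}\det V_n$.

On $V'$, a generator $g$ of $G$ has each nontrivial $q$th root of unity as an eigenvalue of multiplicity $\nu_1$. Thus $g-g^{-1}$ has determinant $q^{\nu_1}$ on $V'$. The form $v\cdot(g-g^{-1})v'$ is alternating and nondegenerate, so its determinant is a square. It follows that $\det V'=q^{\nu_1}$ modulo squares.

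The dimensions of $\tilde V_n$ and $V_n$ differ by $(q-1)\nu_1$, a multiple of four. Their determinants differ by the nonsquare $q^{\nu_0+\nu_1}$. So their signed discriminants differ.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(b)]
By Theorem~\ref{A}, we may assume $d=p$. Put
\[
\tilde\Lambda=\Big(\bigsqcup_n\tilde X_n\Big)\times\ZZ^3,\qquad\Lambda=\Big(\bigsqcup_nX_n\Big)\times\ZZ^3.
\]
In each disjoint union, pieces $n\ne n'$ are at distance $n+n'$, and the products carry the maximum metric. Let $\pi$ be the quotient map. Over pieces with $n>4r$, it is an isometry on balls of radius $r$.

\emph{Surjectivity on homology.} A cycle of scale $r$ on $\Lambda$ is the sum of a cycle on the pieces with $n>4r$ and a cycle on the remaining ones. The first is the image of $q^{-1}$ times the sum of all lifts of its simplices. Here we use that $q$ is invertible on $A$. Over the finitely many remaining pieces, $\pi$ is a coarse equivalence, so the second class is in the image as well.

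\emph{An invariant.} Write $W=K(\ZZ^3,\ZZ_p)\cong W(\FF_p)$, and note that $4W=0$. Let $\gamma$ be a Clifford QCA of range $r$ on $\Lambda$. For $n>4r$ it restricts to a QCA $\gamma_n$ on $X_n\times\ZZ^3$. Lift $\gamma_n$ to $\tilde X_n\times\ZZ^3$ by pulling back the qudits and setting
\[
(\tilde\gamma_n)^z_{z'}=\begin{cases}\gamma^{\pi z}_{\pi z'}&\rho(z,z')\le r,\\0&\text{otherwise.}\end{cases}
\]
For large $n$, lifting preserves products, adjoints, direct sums, separated QCAs and block diagonal QCAs. Push both $\gamma_n$ and $\tilde\gamma_n$ forward to $\ZZ^3$. We obtain a homomorphism
\[
\delta:K(\Lambda,\ZZ_p)\to\prod_nW\Big/\bigoplus_nW,\qquad\delta[\gamma]=\big([\tilde\gamma_n]-[\gamma_n]\big)_n.
\]
If $\gamma=\pi_*\eta$, then for large $n$ the lift $\tilde\gamma_n$ is the direct sum of the $q$ translates of $\eta_n$ under $G$. So $[\tilde\gamma_n]=q[\eta_n]=[\eta_n]=[\gamma_n]$. Thus $\delta\pi_*=0$.

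\emph{A QCA with nonzero invariant.} Ranicki's isomorphism $L_3(\CC_{\ZZ^3}(\CA_{\{p\}}))\cong L_0(\FF_p)$ is natural in the coefficient category~\cite[\S17]{RanLower}; see also~\cite[\S4]{Yang}. It therefore commutes with tensoring by a nondegenerate symmetric form $V$. Since $N(\ZZ^3)=0$, Theorem~\ref{A} gives a QCA $\beta$ on some $H(L)$ over $\ZZ^3$ such that $[\beta\otimes1_V]$ corresponds to $[V]\in W(\FF_p)$ for every $V$.

On $H(L)\otimes\FF_p[X_n]$, an object over $X_n\times\ZZ^3$, put
\[
\alpha_n=\beta\otimes e_n+1\otimes(1-e_n).
\]
This is symplectic, because $e_n$ is a symmetric idempotent. Its range is bounded independently of $n$. So $\alpha=\bigoplus\alpha_n$ is a Clifford QCA on $\Lambda$. For large $n$, the lift of $e_n$ is $\tilde e_n$. Hence
\[
\delta[\alpha]=\big([\tilde V_n]-[V_n]\big)_n,
\]
which is nonzero by Lemma~\ref{lem:hamming}. So $[\alpha]$ is not in the image of $\pi_*$.
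\end{proof}

\begin{rmk}
Generalized homology does not help. At scale $r$ and for large $n$, the map $\pi$ induces a $q$-sheeted covering of the finite-dimensional Rips complex of $X_n\times\ZZ^3$. For any $2$-local spectrum, transfer followed by projection is an automorphism of its locally finite homology, by the Atiyah--Hirzebruch spectral sequence. So $\pi$ is also surjective on the direct limit over $r$ of any such homology of the Rips complexes.
\end{rmk}

\section{Discussion}

On spaces with FDC, a Clifford QCA is determined up to equivalence by its coarse homology classes, and all classes occur. Theorem~\ref{C} shows that some hypothesis on the space is needed. Two questions are not settled here.

The first is whether Theorem~\ref{B} holds for all spaces of bounded geometry. Our idempotent uses the unbounded degree of the Hamming graphs. The analytic coarse assembly map can fail to be injective on graphs of bounded degree~\cite{OpenAI}. That construction uses Kazhdan projections, which have no uniformly bounded range, so it does not directly produce QCAs.

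The second is whether part (b) of Theorem~\ref{C} has an analogue for qubits. By Theorem~\ref{A}, the answer is the same for every dimension $2^k$.

\appendix
\section{Proof of Theorem~\ref{thm:assembly}}

The vanishing argument follows~\cite{GTY,RTY,BEKW}. We give it in full because we need $L$-theory with coefficients in $\CA_S$, without bounded geometry.

Let $\mathbb E$ be either nonconnective $K$-theory $\mathbb K$ or ultimate lower quadratic $L$-theory $\mathbb L=\mathbb L^{\langle-\infty\rangle}$. We use the following published facts.
\begin{enumerate}
\item[(E1)] $\mathbb E$ inverts equivalences, preserves filtered colimits, and takes Karoubi filtrations to fiber sequences~\cite{CP,RanLower}.
\item[(E2)] $\mathbb K$ preserves products~\cite{Carlsson}. So does $\mathbb L$, on categories whose negative $K$-groups vanish~\cite{CP}.
\item[(E3)] If the negative $K$-groups of $\CC$ vanish and $K_0(\CC)\to K_0(\Kar\CC)$ is onto, then $L_n(\CC)\cong\pi_n\mathbb L(\CC)$. This follows from the Rothenberg sequences~\cite[\S17]{RanLower}.
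\item[(E4)] The $2$-localization of the $L$-spectrum of a ring with involution is a wedge of Eilenberg--Mac Lane spectra~\cite{TW}.
\end{enumerate}
The category $\CA_S$ is idempotent complete. It is a filtered colimit of categories of projective modules over finite rings, so its negative $K$-groups vanish~\cite[III.4]{Weibel}. Thus (E2) and (E3) apply to it.

\paragraph{The assembly map.}
Put $\bE(X)=\mathbb E(\CC_X)$. Choosing bases makes this a strict functor of lattices. Give $R_r(X)_m\subset X^{m+1}$ the maximum metric. The diagonal $X\to R_r(X)_m$ is a coarse equivalence, so it induces an equivalence on $\CC$. We obtain a natural map
\[
\mu:\ \bH(X):=\colim_r\big|\bE(R_r(X)_\bullet^\delta)\big|\longrightarrow\colim_r\big|\bE(R_r(X)_\bullet)\big|\simeq\bE(X).
\]
Let $\bF(X)$ be its fiber. For discrete $X$ the simplicial set $R_r(X)$ is constant, so $\bF(X)\simeq0$.

For a discrete lattice $Z$, fact (E2) gives natural equivalences
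\begin{equation}\label{eq:lf}
\bE(Z)\simeq\lim_T\operatorname{cofib}\big(\bE(Z\setminus T)\to\bE(Z)\big)\simeq\lim_T\big(Z/(Z\setminus T)\big)\wedge\mathbb E(\CA_S),
\end{equation}
where $T$ runs over the finite subsets of $Z$. The second is induced by the inclusions of the points of $Z$. The skeletal filtration therefore gives a convergent spectral sequence
\[
\HX_m(X;\pi_j\mathbb E(\CA_S))\Longrightarrow\pi_{m+j}\bH(X).
\]

\paragraph{Formal properties.}
Each functor $\bT\in\{\bE,\bH,\bF\}$ has the following properties.
\begin{enumerate}
\item[(i)] It inverts coarse equivalences.
\item[(ii)] $\bT(X)\simeq\colim_r\bT(X_{\langle r\rangle})$.
\item[(iii)] If $X=U\cup V$, then $\bT(X)$ is the colimit over $s$ of the homotopy pushouts of $\bT(U^s)\leftarrow\bT(U^s\cap V^s)\to\bT(V^s)$.
\item[(iv)] Suppose a lattice is divided into levels that are infinitely far apart. Then there are restriction maps to the levels, natural for level-preserving maps. For $X\times\NN$ with levels $X\times\{k\}$, there is a map $\Delta:\bT(X)\to\bT(X\times\NN)$ whose restriction to each level is the identity.
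\end{enumerate}

For $\bE$, properties (i) and (ii) hold for the categories themselves. For (iii), apply (E1) to the equivalence of Karoubi quotients
\[
\frac{\colim_s\CC_{V^s}}{\colim_s\CC_{U^s\cap V^s}}\simeq\frac{\CC_X}{\colim_s\CC_{U^s}}.
\]
For $\bH$, property (i) follows from the spectral sequence, and (ii) from cofinality. Property (iii) holds because $R_r(X)=R_r(U^s)\cup R_r(V^s)$ for $s\ge r$, with intersection $R_r(U^s\cap V^s)$. These three properties pass to the fiber $\bF$.

The maps in (iv) come from restricting an object to one level and from copying an object to all levels. These functors are natural, and $R_r(X\times\NN)=R_r(X)\times\NN$. So they also act on $\bH$, commute with $\mu$, and act on $\bF$.

\paragraph{Vanishing of the fiber.}
Say that a lattice is \emph{dominated} by a metric family $\mathcal Y$ if its components embed coarsely in members of $\mathcal Y$, with common control functions. Let $\mathfrak V$ be the class of families such that $\bF$ vanishes on every lattice they dominate. A lattice dominated by a uniformly bounded family is coarsely equivalent to a discrete one. So such families lie in $\mathfrak V$.

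Suppose $X$ is dominated by a family that decomposes over $\mathfrak V$. Pull back the decompositions. For each $k$ we get $X=U_k\cup V_k$, with $k$-disjoint unions $U_k=\bigsqcup_iU_{ki}$ and $V_k=\bigsqcup_jV_{kj}$. For every $s$, the lattices
\begin{equation}\label{eq:pieces}
\coprod_iU_{ki}^s\ \longleftarrow\ \coprod_{i,j}\big(U_{ki}^s\cap V_{kj}^s\big)\ \longrightarrow\ \coprod_jV_{kj}^s,
\end{equation}
with their pieces placed infinitely far apart, are dominated by a family in $\mathfrak V$. Hence $\bF$ vanishes on all three.

Let $\xi\in\pi_*\bF(X)$. Cover $X\times\NN$ by $U=\bigcup_kU_k\times\{k\}$ and $V=\bigcup_kV_k\times\{k\}$. By (ii) and (iii), there are $r$ and $s$ such that $\Delta\xi$ lifts to the homotopy pushout of $\bF$ applied to
\[
(U^s)_{\langle r\rangle}\longleftarrow(U^s\cap V^s)_{\langle r\rangle}\longrightarrow(V^s)_{\langle r\rangle}.
\]
Restrict to a level $k>r+2s$. On that level the thickened pieces are more than $r$ apart, so the restricted diagram maps to~\eqref{eq:pieces}, compatibly with the maps to $X$. By (iv), $\xi$ lifts to the homotopy pushout of $\bF$ applied to~\eqref{eq:pieces}, which is zero. So $\xi=0$.

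It follows that $\mathfrak V$ contains every family with FDC. Thus $\mu$ is an equivalence whenever $X$ has FDC.

\paragraph{Conclusion.}
Let $X$ have FDC, and first take $\mathbb E=\mathbb K$. The spectrum $\mathbb K(\CA_S)$ is connective. Hence so is $\bH(X)$, and $\pi_0\bH(X)$ is a quotient of $K_0(\CC_{X^\delta})$. So the negative $K$-groups of $\CC_X$ vanish, and $K_0(\Kar\CC_X)$ is generated by objects of $\CC_X$. By (E3), $L_n(\CC_X)\cong\pi_n\mathbb L(\CC_X)$.

Now take $\mathbb E=\mathbb L$. By Corollary~\ref{cor:primes}, the inclusions induce an equivalence
\[
\bigvee_{d\in S}\mathbb L(\ZZ_d)\simeq\mathbb L(\CA_S),
\]
and the homotopy groups are $2$-primary torsion. By (E4), we may fix an equivalence $\mathbb L(\CA_S)\simeq\bigvee_j\Sigma^jH\big(L_j(\CA_S)\big)$. It splits the right side of~\eqref{eq:lf} as a wedge over $j$, naturally in $Z$. Realizations and colimits preserve wedges, so $\bH(X)$ splits too. For each summand the spectral sequence has a single row. Therefore
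\[
L_n(\CC_X)\cong\pi_n\bH(X)\cong\bigoplus_{m\ge0}\HX_m(X;L_{n-m}(\CA_S)),
\]
naturally in $X$.\qed

\end{document}
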